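\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, enumerate}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\ZZ{\Z/2}
\def\T{\mathfrak B}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Classification of real Bott manifolds]{A short proof of the classification of real Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi, Masuda and Oum that real Bott manifolds are classified up to affine diffeomorphism by three matrix operations, and that all graded isomorphisms between their mod $2$ cohomology rings come from affine diffeomorphisms.
We write the manifolds as quotients of products of circles by one fixed group.
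The theorem then follows by exchanging the circles one at a time, and the only algebraic input is the formula for the sum of the roots of a quadratic polynomial.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{real Bott manifold} is the top space of a tower
\[
M_n\longrightarrow M_{n-1}\longrightarrow\cdots\longrightarrow M_1\longrightarrow M_0=\{\text{a point}\}
\]
in which each $M_j$ is the projectivization of a sum of two real line bundles over $M_{j-1}$.
Such a tower is encoded by a strictly upper triangular binary matrix $A$, and Kamishima and Masuda \cite[Lemma 3.1]{KM} identified $M_n$ with a flat manifold $M(A)$, the quotient of the $n$-torus by a free action of $(\ZZ)^n$.
This quotient is defined for every \emph{Bott matrix}, that is, every binary matrix which becomes strictly upper triangular when its rows and columns are reordered in the same way.
We write $\T(n)$ for the set of Bott matrices of size $n$.

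Kamishima and Masuda \cite{KM} showed that the mod $2$ cohomology ring of $M(A)$ determines its diffeomorphism type, using group extensions and a theorem of Bieberbach.
Masuda \cite{Ma} strengthened this by means of three operations on matrices, and the operations were given their final form by Choi, Masuda and Oum \cite{CMO}.
We recall them in Section~\ref{sect:moves}.
Matrices joined by a sequence of these operations are called \emph{Bott equivalent}.
Our purpose is to give a simpler proof of the following.

\begin{theo}[{\cite[Theorem 1.1]{CMO}}]\label{main}
For $A,B\in\T(n)$, each of the following conditions implies the other two.
\begin{enumerate}[(1)]
\item The matrix $A$ is Bott equivalent to $B$.
\item There is an affine diffeomorphism between $M(A)$ and $M(B)$.
\item There is a graded ring isomorphism
\[
\varphi\colon H^*(M(A);\ZZ)\to H^*(M(B);\ZZ).
\]
\end{enumerate}
Furthermore, any $\varphi$ as in {\rm(3)} equals $f^*$ for some affine diffeomorphism $f\colon M(B)\to M(A)$.
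\end{theo}

The proof in \cite{Ma,CMO}, which is the simplest one we know of, has three parts.
First, each operation is given a map of the torus and an isomorphism between two groups acting on it, and equivariance is checked case by case on generators and coordinates.
Second, the ``eigen-elements'' and ``eigen-spaces'' of the cohomology ring are determined by calculations in a monomial basis of $H^2$.
Third, $\varphi$ is normalized in several rounds, by matching eigen-elements, reducing a matrix on each reduced eigen-space, and correcting the lifts.

We instead fix one group $G$ and let the basis of its characters vary, so that $\varphi$ is absorbed into the choice of a basis.
The equivariance checks then reduce to two facts: complex conjugation is multiplicative, and $z\mapsto-\bar z$ fixes $\sqrt{-1}$.
The second part is replaced by the comparison of one coefficient in a polynomial ring (Lemma~\ref{roots}), and the third by a Steinitz exchange (Proposition~\ref{exchange}).
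Eigen-elements, eigen-spaces and the monomial basis are not needed.
The only outside results we use are the cohomology of $BG$ and standard facts on Stiefel--Whitney classes, including the Gysin sequence.

Several ingredients come from earlier work.
The three maps of the torus are those of \cite[Section 5]{CMO}, and Lemma~\ref{roots} is a polynomial counterpart of \cite[Lemma 6.2]{CMO}.
The idea of recovering an action on a torus from the quadratic relations which factor in $H^*(BG;\ZZ)$ was used by Popko and Szczepa\'nski \cite{PS} for Hantzsche--Wendt manifolds; see also \cite{LPPS}.
The ring in Lemma~\ref{coho} is well known \cite[Lemma 2.1]{KM}, and computing such rings through the Borel construction goes back to Davis and Januszkiewicz \cite{DJ}.
It is also known that the first two operations reflect the symmetries of a cube; see \cite{GG}.

The plan of the paper is the following.
Section~\ref{sect:frames} introduces frames and computes the cohomology ring.
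Section~\ref{sect:moves} interprets the three operations as moves on frames and realizes them by affine maps.
Section~\ref{sect:iso} contains the exchange argument and the proof of Theorem~\ref{main}.

\section{Real Bott manifolds and frames}\label{sect:frames}

All cohomology is taken with $\ZZ$ coefficients.
We denote by $A^i_j$ the entry of a matrix $A$ in row $i$ and column $j$.
For $z$ in the unit circle $S^1\subset\mathbb C$, put $z(0)=z$ and $z(1)=\bar z$.

Given $A\in\T(n)$, let $a_i$ be the involution of $T^n=(S^1)^n$ defined by
\begin{equation}\label{ai}
z_i\mapsto -z_i,\qquad z_j\mapsto z_j(A^i_j)\quad\text{for $j\neq i$}.
\end{equation}
The $a_i$ are commuting isometries of the flat torus, and $M(A)$ is by definition the orbit space of the group which they generate.

We now describe this action one circle at a time.
Fix
\[
G=(\ZZ)^n,\qquad V=\Hom(G,\ZZ),\qquad R=H^*(BG).
\]
Recall that $V=H^1(BG)$ and that $R$ is the polynomial ring over $\ZZ$ on any basis of $V$.
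For $x,\alpha\in V$, let $S(x,\alpha)$ be the circle $S^1$ with the $G$-action
\[
g\cdot z=(-1)^{x(g)}\,z(\alpha(g)),
\]
and put
\[
q(x,\alpha)=x(x+\alpha)\in R.
\]
The group acts on the real and imaginary parts of $z$ by the characters $x$ and $x+\alpha$.
Hence $EG\times_G S(x,\alpha)\to BG$ is the circle bundle of a plane bundle with $w_2=q(x,\alpha)$.

\begin{defi}
A \emph{frame} is a sequence of pairs
\[
X=((x_1,\alpha_1),\dots,(x_n,\alpha_n))
\]
of elements of $V$ such that $x_1,\dots,x_n$ is a basis and $\alpha_j=\sum_iA^i_jx_i$ for a Bott matrix $A$, called the \emph{matrix of $X$}.
The frame is \emph{triangular} if $A$ is strictly upper triangular.
We set
\[
T(X)=S(x_1,\alpha_1)\times\dots\times S(x_n,\alpha_n).
\]
\end{defi}

Any basis of $V$ and any Bott matrix determine a frame, and any frame becomes triangular when its pairs are suitably reordered.
The basis of $G$ dual to $x_1,\dots,x_n$ acts on $T(X)$ by the involutions \eqref{ai}, so
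\[
T(X)/G=M(A).
\]
The action is free.
To see this, we may take $X$ triangular.
If $g\neq0$ and $j$ is the least index with $x_j(g)=1$, then $\alpha_j(g)=0$, so $g$ sends $z_j$ to $-z_j$.

Thus $T(X)\to M(A)$ is a principal $G$-bundle.
Its classifying map induces a ring homomorphism
\[
\pi_X\colon R\to H^*(M(A)),
\]
which has the following two properties by naturality.
\begin{enumerate}[(P1)]
\item The class $\pi_X(x_j)$ is that of the double cover $T^n/\langle a_i\mid i\neq j\rangle$ of $M(A)$.
In particular, it depends only on $A$ and $j$.
\item If $Y$ is a frame with matrix $B$ and $f\colon M(B)\to M(A)$ is induced by a $G$-map $T(Y)\to T(X)$, then $f^*\circ\pi_X=\pi_Y$.
\end{enumerate}

\begin{lemm}\label{coho}
The homomorphism $\pi_X$ is surjective, and its kernel is generated by $q(x_1,\alpha_1),\dots,q(x_n,\alpha_n)$.
\end{lemm}

\begin{proof}
Let $E\to E'$ be the circle bundle of a real plane bundle.
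The mod $2$ Gysin sequence \cite[\S12]{MS}
\[
H^{i-2}(E')\xrightarrow{\,w_2\,}H^i(E')\to H^i(E)\to H^{i-1}(E')\xrightarrow{\,w_2\,}H^{i+1}(E')
\]
shows that $H^*(E)=H^*(E')/(w_2)$ when $w_2$ is not a zero divisor.

We may assume that $X$ is triangular.
Put $q_j=q(x_j,\alpha_j)$ and $E_k=EG\times_G\prod_{j\le k}S(x_j,\alpha_j)$.
Then $E_0=BG$, and $E_k\to E_{k-1}$ is a circle bundle whose $w_2$ is the image of $q_k$.
Suppose that $H^*(E_{k-1})=R/(q_1,\dots,q_{k-1})$.
The relations do not involve $x_k$, so this is a polynomial ring in $x_k$ over a subring.
Since $q_k$ is monic in $x_k$, it is not a zero divisor, and therefore $H^*(E_k)=R/(q_1,\dots,q_k)$.
Finally, the action being free, $E_n$ is homotopy equivalent to $M(A)$, and the projection $E_n\to BG$ corresponds to the classifying map.
\end{proof}

\section{Three moves and affine diffeomorphisms}\label{sect:moves}

The operations of \cite{CMO} on a Bott matrix $A$ are these.
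\begin{enumerate}[(Op1)]
\item Conjugate $A$ by a permutation matrix.
\item Choose $\ell$ and add column $\ell$ to each column $j$ with $A^\ell_j=1$.
\item Choose $\ell\neq m$ such that columns $\ell$ and $m$ are equal, and add row $\ell$ to row $m$.
\end{enumerate}
We match them with three \emph{moves} on a frame $X$.
\begin{enumerate}[(M1)]
\item Permute the pairs.
\item Choose $\ell$ and replace $x_\ell$ by $x_\ell+\alpha_\ell$.
\item Choose $\ell\neq m$ such that $\alpha_\ell=\alpha_m$, and replace $x_\ell$ by $x_\ell+x_m$.
\end{enumerate}
In (M2) and (M3) all the elements $\alpha_j\in V$ are left as they are.
Since $\alpha_\ell=\alpha_m$ means that columns $\ell$ and $m$ of the matrix of $X$ are equal, a move is available exactly when the corresponding operation is.

\begin{lemm}\label{moves}
Let $X$ be a frame with matrix $A$, and let $X'$ be the result of a move.
\begin{enumerate}[(i)]
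\item $X'$ is a frame, and its matrix $A'$ is the result of the corresponding operation on $A$.
\item There is a $G$-equivariant affine diffeomorphism $T(X)\to T(X')$.
Consequently $\ker\pi_X=\ker\pi_{X'}$, by {\rm(P2)}.
\end{enumerate}
\end{lemm}

\begin{proof}
Both statements are clear for (M1), where we permute the coordinates.
In the other cases $x'_\ell=x_\ell+v$, where $v=\sum_iv^ix_i$ is $\alpha_\ell$ or $x_m$.

(i) Since $v^\ell=0$, the $x'_i$ form a basis and $v=\sum_iv^ix'_i$.
Substituting $x_\ell=x'_\ell+v$ in $\alpha_j=\sum_iA^i_jx_i$ gives
\[
(A')^i_j=A^i_j+v^iA^\ell_j.
\]
This is (Op2) for $v=\alpha_\ell$ and (Op3) for $v=x_m$.
To see that $A'$ is a Bott matrix, order the pairs so that $X$ is triangular.
For (M3) we may also assume $m<\ell$: as $\alpha_m=\alpha_\ell$, moving the $m$-th pair forward to just before the $\ell$-th keeps $X$ triangular.
Now $v^iA^\ell_j=1$ forces $i<\ell<j$, so $A'$ is strictly upper triangular.

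(ii) Multiplication of complex numbers is a $G$-map
\[
S(x_\ell,\alpha_\ell)\times S(v,\alpha_\ell)\to S(x_\ell+v,\alpha_\ell),
\]
because conjugation is multiplicative.
For (M2), the point $\sqrt{-1}$ of $S(v,\alpha_\ell)=S(\alpha_\ell,\alpha_\ell)$ is fixed by $G$, and we multiply $z_\ell$ by $\sqrt{-1}$.
For (M3), the circle $S(v,\alpha_\ell)$ is the $m$-th factor of $T(X)$, and we multiply $z_\ell$ by $z_m$.
Keeping the other coordinates unchanged, we obtain in each case an equivariant affine automorphism of the torus.
\end{proof}

\section{Isomorphisms of cohomology rings}\label{sect:iso}

Theorem~\ref{main} will follow from the converse of the last assertion of Lemma~\ref{moves}.

\begin{prop}\label{exchange}
If $X$ and $Y$ are frames with $\ker\pi_X=\ker\pi_Y$, then a sequence of moves carries $X$ to $Y$.
\end{prop}

We first determine which quadratic relations factor.

\begin{lemm}\label{roots}
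Let $X$ be a frame, $I\subseteq\{1,\dots,n\}$ and $y,\beta\in V$.
If
\begin{equation}\label{factor}
q(y,\beta)=\sum_{i\in I}q(x_i,\alpha_i)\quad\text{in $R$},
\end{equation}
then $\alpha_i=\beta$ for all $i\in I$, and $\sum_{i\in I}x_i$ is either $y$ or $y+\beta$.
\end{lemm}

\begin{proof}
We may assume that $X$ is triangular, and we use induction on $|I|$.
If $I$ is empty, then $y=0$ or $y+\beta=0$ because $R$ is a domain.

Otherwise let $m=\max I$, and view \eqref{factor} as an identity of polynomials in $x_m$.
The right hand side is $x_m^2+\alpha_mx_m+c$, where $\alpha_m$ and $c$ do not involve $x_m$.
So both factors on the left contain $x_m$, and the left hand side is $(x_m+u)(x_m+u+\beta)$, where $u$ and $\beta$ do not involve $x_m$.
Comparing the coefficients of $x_m$ gives $\beta=\alpha_m$.
Since $q(x,\beta)$ is additive in $x$, adding $q(x_m,\beta)$ to both sides of \eqref{factor} gives the same equation for $y+x_m$ and $I\setminus\{m\}$.
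The induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exchange}]
Let $(y_j,\beta_j)$ be the pairs of $Y$.
Moves do not change $\ker\pi_X$.
So it suffices to show that if the first $k-1$ pairs of $X$ agree with those of $Y$, where $1\le k\le n$, then moves on $X$ make the first $k$ pairs agree.

The quadratic form $q(y_k,\beta_k)$ lies in $\ker\pi_Y=\ker\pi_X$, so by Lemma~\ref{coho}
\[
q(y_k,\beta_k)=\sum_{i\in I}q(x_i,\alpha_i)
\]
for some $I$.
In the variables $y_1,\dots,y_n$, the monomial $y_k^2$ occurs in $q(y_i,\beta_i)$ exactly when $i=k$, since a Bott matrix has zero diagonal.
Thus $q(y_k,\beta_k)$ is not a sum of forms $q(x_i,\alpha_i)=q(y_i,\beta_i)$ with $i<k$, and $I$ contains an index $\ell\ge k$.

By Lemma~\ref{roots}, $\alpha_i=\beta_k$ for all $i\in I$.
We can therefore use (M3) to add to $x_\ell$ all the other $x_i$ with $i\in I$.
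By the same lemma, the $\ell$-th pair becomes $(y_k,\beta_k)$ or $(y_k+\beta_k,\beta_k)$, and in the second case (M2) turns it into $(y_k,\beta_k)$.
No other pair has changed.
It remains to interchange the $k$-th and $\ell$-th pairs by (M1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a frame $X$ with matrix $A$.
By Lemma~\ref{moves}, a sequence of operations on $A$ lifts to a sequence of moves on $X$, and the resulting equivariant affine diffeomorphism descends to the orbit spaces.
Thus (1) implies (2), and clearly (2) implies (3).

Now let $\varphi$ be as in (3).
By Lemma~\ref{coho} and (P1), there is a basis $\eta_1,\dots,\eta_n$ of $H^1(M(B))$ such that $\pi_Y(y_j)=\eta_j$ for every frame $Y$ with matrix $B$, where $y_1,\dots,y_n$ denotes the basis of $Y$.
Since $\varphi\circ\pi_X$ is bijective in degree one, we can choose a basis of $V$ with $\varphi(\pi_X(y_j))=\eta_j$ for all $j$.
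Let $Y$ be the frame with this basis and matrix $B$.
Then
\[
\varphi\circ\pi_X=\pi_Y,
\]
because the two sides agree on the generators $y_j$ of $R$.

In particular $\ker\pi_X=\ker\pi_Y$, so moves carry $X$ to $Y$ by Proposition~\ref{exchange}.
Lemma~\ref{moves}(i) now gives (1).
Lemma~\ref{moves}(ii) gives an equivariant affine diffeomorphism $T(X)\to T(Y)$, whose inverse induces an affine diffeomorphism $f\colon M(B)\to M(A)$.
By (P2),
\[
f^*\circ\pi_X=\pi_Y=\varphi\circ\pi_X.
\]
Since $\pi_X$ is surjective, $f^*=\varphi$.
\end{proof}

\begin{exam}
Let $X=((x_1,0),(x_2,0),(x_3,x_1+x_2))$, and put $y_1=x_1+x_2$, $y_2=x_1+x_2+x_3$ and $y_3=x_2$.
The frame $Y=((y_1,0),(y_2,y_1),(y_3,0))$ describes the product of a Klein bottle and a circle.
With $q_i=q(x_i,\alpha_i)$, its three relations are $q_1+q_2$, $q_3$ and $q_2$, so $\ker\pi_X=\ker\pi_Y$.
The exchange adds $x_2$ to $x_1$, applies (M2) to the third pair, and interchanges the last two pairs.
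The resulting map $T(X)\to T(Y)$ is
\[
(z_1,z_2,z_3)\mapsto(z_1z_2,\sqrt{-1}\,z_3,z_2).
\]
\end{exam}

\end{document}
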